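\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ca}{\mathfrak{C}_\alpha}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vt}{\vartheta}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\bh}{{\bm{h}}}
\newcommand{\bk}{{\bm{k}}}
\newcommand{\bl}{{\bm{l}}}
\newcommand{\bw}{{\bm{\omega}}}
\newcommand{\bt}{{\bm{\tau}}}
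\newcommand{\ba}{{\bm{\alpha}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\MI}{MI}

\title{Exact minimax density estimation on $\R^d$\\ with a decay condition on mixed derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact asymptotics of the minimax mean integrated squared error (MISE) for densities on $\R^d$, $d\ge2$, whose mixed derivatives up to order $\alpha$ are bounded pointwise by an envelope. For exponentially decaying envelopes, Ye, Tan, Wang and He obtained the bound $\mathcal{O}(M^{-1/(1+1/(2\alpha)+\epsilon)})$ from $M$ samples by the periodic scaled Korobov kernel (PSKK) method. We prove that the minimax MISE is asymptotic to a constant times $((\log M)^{d-1}/M)^{2\alpha/(2\alpha+1)}$, and we identify the constant. It is Pinsker's constant multiplied by the supremum of an explicit integral involving the Gaussian isoperimetric function. The envelope needs only to be square integrable, and this is the exact threshold for polynomial decay. A single estimator, which knows neither $\alpha$ nor the envelope, attains the constant. We also show that, under exponential decay, a retuned PSKK estimator attains the optimal order.
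\end{abstract}

\noindent\textbf{Key words.} density estimation, mixed smoothness, minimax risk, Pinsker constant, hyperbolic cross

\smallskip
\noindent\textbf{MSC codes.} 62G07, 62C20, 65D40

\section{Introduction}
Estimating a density of several variables is hard under isotropic smoothness assumptions, because the exponent in the convergence rate deteriorates with the dimension. Bounds on mixed derivatives largely remove this effect. In this paper we ask exactly how accurate an estimator can be under such bounds. We observe independent random vectors $Y_1,\ldots,Y_M$ with a common density $f$ on $\R^d$, and for a class $\cF$ of densities we study the minimax mean integrated squared error (MISE)
\[
\mathcal{R}_M(\cF)=\inf_{\bar f}\sup_{f\in\cF}\E\left[\int_{\R^d}|\bar f(\bx)-f(\bx)|^2d\bx\right],
\]
where the infimum runs over all estimators.

Kazashi and Nobile \cite{KN} analyzed a regularized kernel estimator for periodic densities in Korobov spaces. Ye, Tan, Wang and He \cite{YTWH} carried it over to $\R^d$ by wrapping the sample onto a growing box and using the scaled Korobov spaces of \cite{NS}. Their periodic scaled Korobov kernel (PSKK) method applies to the class $\cF^\alpha_W$ of densities satisfying
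\begin{equation}\label{class}
|f^{(\bt)}(\bx)|\le W(\bx)\quad\text{for all }\bx\in\R^d\text{ and }\bt\in\{0,\ldots,\alpha\}^d,
\end{equation}
with $W(\bx)=L\exp(-\beta\|\bx\|_p^q)$. Their main theorem bounds its MISE by
\begin{equation}\label{old}
\mathcal{O}\bigl((\log M)^{2(\alpha+1)d/q}M^{-1/(1+1/(2\alpha)+\epsilon)}\bigr),\qquad\epsilon>0,
\end{equation}
and comes with no matching lower bound.

Results for tensor product spaces in regression \cite{Lin} and entropy estimates for mixed smoothness classes \cite{DTU} suggest that the true order is $((\log M)^{d-1}/M)^{2\alpha/(2\alpha+1)}$. Density estimation under a related notion of mixed smoothness is studied in \cite{CGP}. Exact constants are a more delicate matter. For quadratic loss they are known on ellipsoids, by the theorem of Pinsker \cite{Pin} and its versions for densities \cite{EP,RT} and for tensor product Hilbert spaces in white noise \cite{IS}. For H\"older classes of densities the constant is known under the supremum loss \cite{KoNu}. Our problem combines pointwise constraints with quadratic loss, and we are not aware of an earlier exact constant for this combination.

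We prove that for $d\ge2$, $\alpha\in\N$ and every positive continuous $W\in L^2(\R^d)$ for which \eqref{class} is strictly feasible,
\begin{equation}\label{new}
\mathcal{R}_M(\cF^\alpha_W)\sim(2\alpha+1)^{\frac1{2\alpha+1}}\,J_W^*\left(\frac{\alpha}{(\alpha+1)\pi^d(d-1)!\,(2\alpha+1)^{d-1}}\cdot\frac{(\log M)^{d-1}}{M}\right)^{\frac{2\alpha}{2\alpha+1}}.
\end{equation}
Here, with $\phi$ and $\Phi$ the standard normal density and distribution function,
\[
J^*_W=\sup_{f\in\cF^\alpha_W}\int_{\R^d}f^{\frac{2\alpha}{2\alpha+1}}\left[2W\,\phi\circ\Phi^{-1}\left(\frac{W-f^{(\alpha,\ldots,\alpha)}}{2W}\right)\right]^{\frac2{2\alpha+1}}d\bx .
\]
One estimator attains \eqref{new} for all $\alpha$ and $W$ simultaneously (Theorem~\ref{main}). Thus the loss $\epsilon$ and the decay-dependent logarithm in \eqref{old} can be removed, and exponential decay is unnecessary. For envelopes that decay like $\|\bx\|_2^{-s}$, the order in \eqref{new} holds if and only if $s>d/2$ (Corollary~\ref{poly}). In the setting of \cite{YTWH}, the PSKK estimator itself attains this order once its regularization parameter is changed (Theorem~\ref{pskk}).

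The normal distribution enters for a reason specific to $d\ge2$. The frequencies that determine the risk lie near a hyperbola and spread over about $(\log M)^{d-1}$ dyadic scales. Sums with evenly distributed energy over these scales are asymptotically Gaussian. A function bounded by one therefore has inner product at most $\sqrt{2/\pi}+o(1)$ with such a normalized sum, and less if its mean is not zero. This is an analogue of the $2/\pi$ theorem for Boolean functions of Khot, Kindler, Mossel and O'Donnell \cite{KKMO}, and we use the same duality argument. The concentration of square functions that we need is a variant of the ``Beck gain'' of Bilyk, Lacey and Vagharshakyan \cite[Lemma 5.2]{BLV}, for which we give a different proof. Our estimator uses blockwise Stein shrinkage, as in \cite{Cai,Rig}, followed by the linear aggregation of \cite{RT}. For the lower bound we pass Pinsker's Gaussian prior through a smoothed sign function, and we control the information in the sample through sequential prediction, as in \cite{HO}.

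Section~\ref{sec2} fixes notation and recalls the results we use. Section~\ref{sec3} proves the central limit theorem and the inequality for bounded functions on a box. Section~\ref{sec4} derives the upper bounds on $\R^d$, and Section~\ref{sec5} the lower bound. Section~\ref{sec6} assembles the adaptive estimator and states the main theorem, and Section~\ref{sec7} concludes. Four technical lemmas are proved in the appendices.

\section{Notations and backgrounds}\label{sec2}
We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, $\{k{:}s\}=\{k,\ldots,s\}$ and $\ba=(\alpha,\ldots,\alpha)$, where $\alpha\in\N$. The symbol $\|\cdot\|$ denotes an $L^2$-norm or the corresponding operator norm, and $|Q|$ is the volume or the cardinality of a set $Q$. The Fourier transform is $\widehat f(\bw)=\int f(\bx)e^{-i\langle\bw,\bx\rangle}d\bx$, and $Z$ is a standard normal variable. Constants $C$ never depend on $M$ or on the unknown density. Estimates involving $M$ are asserted for sufficiently large $M$. We put
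\[
\vt=\frac{2\alpha}{2\alpha+1},\qquad\Ca=(2\alpha+1)^{1-\vt}\Bigl(\frac\alpha{\alpha+1}\Bigr)^{\vt},\qquad\kappa=\frac1{\pi^d(d-1)!}\Bigl(\frac{\log M}{2\alpha+1}\Bigr)^{d-1},
\]
\begin{equation}\label{rho}
T=(M/\kappa)^{1/(2\alpha+1)},\qquad\rho_M=(\kappa/M)^\vt=T^{-2\alpha}=\kappa T/M.
\end{equation}
Then \eqref{new} reads $\mathcal{R}_M(\cF_W^\alpha)\sim\Ca J_W^*\rho_M$.

\subsection{Densities with an envelope}
\begin{definition}
For a continuous function $W:\R^d\to(0,\infty)$, let $\cF_W^\alpha$ be the set of probability densities whose derivatives $f^{(\bt)}$, $\bt\in\{0{:}\alpha\}^d$, are continuous and satisfy \eqref{class}. We call $W$ \emph{admissible} if $\cF^\alpha_{(1-\eta)W}$ is nonempty for some $\eta\in(0,1)$.
\end{definition}

\begin{remark}
Let $W=L\exp(-\beta\|\cdot\|_p^q)$ with $\beta>0$, $1\le p\le\infty$ and $1\le q<\infty$. In the notation of \cite{YTWH}, $\cF^\alpha_W$ consists of the densities in $S^\alpha_{\beta,p,q}$ with $\|f\|_{\alpha,\beta,p,q}\le L$. If $L_*$ is the infimum of this norm over all densities, the class is empty for $L<L_*$, and $W$ is admissible for every $L>L_*$.
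\end{remark}

For $w>0$ and $|\mu|\le w$ define
\begin{equation}\label{gamma}
\gamma(w,\mu)=2w\,\phi\circ\Phi^{-1}\Bigl(\frac{w-\mu}{2w}\Bigr)=\inf_{t\in\R}\bigl\{w\,\E|Z-t|+t\mu\bigr\}.
\end{equation}
The second equality follows from $\E|Z-t|=2\phi(t)+t(2\Phi(t)-1)$. The function $\gamma$ is continuous, vanishes exactly when $|\mu|=w$, and is at most $\gamma(w,0)=\sqrt{2/\pi}\,w$. We set
\[
J_W(f)=\int_{\R^d}f^\vt\,\gamma(W,f^{(\ba)})^{2-2\vt}d\bx,\qquad J_W^*=\sup_{f\in\cF^\alpha_W}J_W(f).
\]
For admissible $W$, strict feasibility and H\"older's inequality give
\begin{equation}\label{Jbound}
0<J_W^*\le\Bigl(\frac2\pi\|W\|^2\Bigr)^{1-\vt}.
\end{equation}

\subsection{Hyperbolic crosses}
Let $r(\bw)=\prod_{j}\max\{1,|\omega_j|\}$. If $W\in L^2(\R^d)$, then Plancherel's theorem and the Cauchy--Schwarz inequality show that every $f\in\cF^\alpha_W$ satisfies
\begin{equation}\label{sob}
\int r^{2\alpha}|\widehat f|^2d\bw\le C\|W\|^2,\qquad\|f\|_\infty\le C\|W\|.
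\end{equation}
Both the volume of $\{\bx\in[1,\infty)^d:x_1\cdots x_d\le t\}$ and its number of integer points are asymptotic to $t(\log t)^{d-1}/(d-1)!$. This classical fact has the following consequences. They hold for the Lebesgue measure, and also for a fixed lattice $\Lambda=(2\pi/\delta)\Z^d$ whose points carry mass $(2\pi/\delta)^d$.
\begin{itemize}
\item[(H1)] For fixed $s>0$, the set $\{r\le sT\}$ has measure $(2\pi)^d(s+o(1))\kappa T$.
\item[(H2)] If $d\ge2$, its section at $\omega_j=t$ has $(d-1)$-dimensional measure at most $CT(\log M)^{d-2}/\max\{1,|t|\}$. Hence the part of it where $\min_j|\omega_j|\le4\log M$ has measure $o(\kappa T)$.
\end{itemize}
Summing over dyadic ranges of $r$ also gives
\begin{equation}\label{logsum}
\sum_{\bw\in\Lambda}\log\bigl(1+(t/r(\bw))^{2\alpha}\bigr)\le Ct(\log t)^{d-1},\qquad t\ge2.
\end{equation}

\subsection{Martingales}
The noncommutative Burkholder--Gundy inequality of Pisier and Xu \cite[Theorem 2.1]{PX}, with exponent $4$, states the following. If $\mathbf S=\sum_m\mathbf S_m$ is a finite sum of bounded martingale differences with values in real matrices, then
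\begin{equation}\label{PX}
\E\tr\bigl[(\mathbf S^\top\mathbf S)^2\bigr]\le C\max\Bigl\{\E\tr\Bigl[\Bigl(\sum_m\mathbf S_m^\top\mathbf S_m\Bigr)^2\Bigr],\ \E\tr\Bigl[\Bigl(\sum_m\mathbf S_m\mathbf S_m^\top\Bigr)^2\Bigr]\Bigr\},
\end{equation}
where $C$ is absolute. Rectangular matrices are covered by padding with zeros. For scalar differences $D_m$, \eqref{PX} and the triangle inequality yield
\begin{equation}\label{burk}
\Bigl\|\sum_mD_m\Bigr\|_{L^4}^2\le C\sum_m\|D_m\|_{L^4}^2.
\end{equation}
We also use McLeish's theorem \cite[Theorem 2.3]{McL}: if an array of martingale differences satisfies $\max_m|D_m|\to0$ in $L^2$ and $\sum_mD_m^2\to1$ in probability, then $\sum_mD_m\to Z$ in distribution.

\section{Hyperbolic sums on a box}\label{sec3}
Fix integers $d\ge2$ and $b\ge2$. For $l\in\Z$, let $E^j_l$ average in the variable $x_j$ over $b$-adic intervals of length $b^{-l}$, and let $\Delta_l^j=E^j_{l+1}-E^j_l$. For $\bl\in\N^d$ put $E_\bl=\prod_jE^j_{l_j}$ and $\Delta_\bl=\prod_j\Delta^j_{l_j}$. A \emph{box of level $\bl$} is a product $P$ of $b$-adic intervals of lengths $b^{-l_1},\ldots,b^{-l_d}$. The operators $\Delta_P=1_P\Delta_\bl$ are mutually orthogonal projections.

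Let $Q$ be a cube that is a union of $b$-adic cubes of side $1/b$. In this section, expectations and the norms $\|\cdot\|_{L^p}$ refer to the uniform distribution on $Q$. We consider weights $c_\bl\ge0$, $\bl\in\N^d$, depending on a real parameter $n\to\infty$, such that
\begin{equation}\label{weights}
c_\bl=0\ \text{ unless }\ n-d\le\|\bl\|_1\le n,\qquad c_\bl^2\le Cn^{1-d},\qquad\sum_\bl c_\bl^2\to1,
\end{equation}
and real functions $s_\bl$ on $Q$ such that
\begin{equation}\label{sl}
\Delta_\bl s_\bl=s_\bl,\qquad E_\bl(s_\bl^2)=c_\bl^2.
\end{equation}
Since $s_\bl$ is constant on each of the $b^d$ children of a box of level $\bl$, we have $|s_\bl|\le b^{d/2}c_\bl$. Counting indices, and applying \eqref{burk} in each variable in turn, we obtain
\begin{equation}\label{slice}
\sum_{\bl:\,l_j=m}c_\bl^2\le\frac Cn,\qquad\Bigl\|\sum_{\bl\in\mathcal L}s_\bl\Bigr\|_{L^4}^2\le C\sum_{\bl\in\mathcal L}c_\bl^2
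\end{equation}
for all $j$, $m$ and $\mathcal L\subset\N^d$. We aim to show that $S=\sum_\bl s_\bl$ is asymptotically normal.

\subsection{A central limit theorem}
For disjoint nonempty sets $u,v\subset\{1{:}d\}$, let $\mathbf S_{u,v}$ be the matrix-valued function with rows indexed by $\bl_u=(l_j)_{j\in u}$ and columns indexed by $\bl_v$, whose entries are the sums of $s_\bl$ over the remaining coordinates of $\bl$.

\begin{lemma}\label{schatten}
For all such $u$ and $v$, we have $\E\tr[(\mathbf S_{u,v}^\top\mathbf S_{u,v})^2]\le C/n$.
\end{lemma}
\begin{proof}
We use downward induction on $|u\cup v|$. Suppose that $u\cup v=\{1{:}d\}$. Splitting by the value of $\|\bl\|_1$ writes $\mathbf S_{u,v}$ as a sum of at most $d+1$ matrices. After reordering, each is block diagonal, with blocks indexed by $\|\bl_u\|_1$. A block has at most $n^{|u|-1}n^{|v|-1}=n^{d-2}$ entries, each with square at most $Cn^{1-d}$. Hence $\|\mathbf S_{u,v}\|_{\rm op}^2\le C/n$ pointwise. Since $\tr(\mathbf S_{u,v}^\top\mathbf S_{u,v})\le C$, the claim follows.

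If $j\notin u\cup v$, then $\mathbf S_m=\Delta^j_m\mathbf S_{u,v}$ are martingale differences with sum $\mathbf S_{u,v}$. Stacking them vertically gives $\mathbf S_{u\cup\{j\},v}$, and placing them side by side gives $\mathbf S_{u,v\cup\{j\}}$. Both terms on the right of \eqref{PX} are therefore at most $C/n$ by the induction hypothesis.
\end{proof}

\begin{proposition}\label{clt}
Under \eqref{weights} and \eqref{sl}, $S\to Z$ in distribution as $n\to\infty$.
\end{proposition}
\begin{proof}
Put $V_j=\sum_{l_1,\ldots,l_j}(\Delta^1_{l_1}\cdots\Delta^j_{l_j}S)^2$. By \eqref{slice}, the martingale differences $\Delta^1_mS$ satisfy $\sum_m\E(\Delta_m^1S)^4\le C/n$. By McLeish's theorem it suffices to prove $V_1\to1$ in $L^2$.

We start from $V_d=\sum_\bl s_\bl^2$. Telescoping $E_{\bl+\bm1}-E_\bl$ one variable at a time gives
\[
s_\bl^2-c_\bl^2=(E_{\bl+\bm1}-E_\bl)s_\bl^2=\sum_{j=1}^d\Delta^j_{l_j}h_{j,\bl},\qquad|h_{j,\bl}|\le b^dc_\bl^2.
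\]
For fixed $j$, terms with different $l_j$ are orthogonal. Thus \eqref{slice} implies $\|V_d-\sum_\bl c_\bl^2\|_{L^2}^2\le C/n$.

Now let $1\le j<d$. Let $\bm a_m$ be the columns of $\mathbf S=\mathbf S_{\{1:j\},\{j+1\}}$, and write $\bm a_{<m}=\sum_{i<m}\bm a_i$. Then
\[
V_j-V_{j+1}=2\sum_m\langle\bm a_{<m},\bm a_m\rangle .
\]
The summands are martingale differences in $x_{j+1}$, so they are orthogonal. By \eqref{slice} and the triangle inequality, for any set $\mathcal M$ of indices,
\begin{equation}\label{cols}
\Bigl\|\,\Bigl|\sum_{m\in\mathcal M}\bm a_m\Bigr|^2\Bigr\|_{L^2}\le C|\mathcal M|/n.
\end{equation}
Divide $[1,n]$ into at most $Cn^{1/4}$ intervals of at most $n^{3/4}$ integers, and let $m'$ be the first integer in the interval containing $m$. Then
\[
\sum_m\langle\bm a_{<m},\bm a_m\rangle^2\le2\|\mathbf S\|_{\rm op}^2\sum_{m'}|\bm a_{<m'}|^2+2\sum_m|\bm a_{<m}-\bm a_{<m'}|^2|\bm a_m|^2,
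\]
where the first sum on the right has one term per interval. By the Cauchy--Schwarz inequality, Lemma~\ref{schatten} and \eqref{cols}, the expectation is at most $Cn^{-1/2}n^{1/4}+Cn\cdot n^{-1/4}n^{-1}$. Hence $\|V_j-V_{j+1}\|_{L^2}^2\le Cn^{-1/4}$, which completes the proof.
\end{proof}

\subsection{An inequality for bounded functions}
For a box $P$ of level $\bl$ we write $c_P=c_\bl$. The norm $\|\Delta_Pg\|$ is taken with respect to the Lebesgue measure.

\begin{theorem}\label{levelone}
Assume \eqref{weights}. Let $g=g_n$ satisfy $|g|\le w$ on $Q$ and $|Q|^{-1}\int_Qg\to\mu$. Then
\[
\limsup_{n\to\infty}\frac1{|Q|}\sum_{P\subset Q}c_P|P|^{1/2}\|\Delta_Pg\|\le\gamma(w,\mu).
\]
\end{theorem}
\begin{proof}
Choose unit vectors $h_P$ in the range of $\Delta_P$ with $\int gh_P=\|\Delta_Pg\|$. Let $s_\bl$ be the sum of $c_P|P|^{1/2}h_P$ over the boxes $P\subset Q$ of level $\bl$. Then \eqref{sl} holds, and the quantity to be bounded equals $\E[gS]$. For every $t\in\R$,
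\[
\E[gS]\le w\,\E|S-t|+t\,\E g.
\]
Since $\E S^2$ is bounded, Proposition~\ref{clt} shows that the right-hand side tends to $w\,\E|Z-t|+t\mu$. Now use \eqref{gamma}.
\end{proof}

\section{Density estimation on $\R^d$}\label{sec4}
We first remove the losses in \eqref{old} for the PSKK estimator. We then construct estimators that approach the exact constant.

\subsection{Error bound for the PSKK estimator}
We recall the construction of \cite{YTWH}. Let $\varphi_\bh$, $\bh\in\Z^d$, be the orthonormal trigonometric basis of $L^2([-a,a]^d)$. The scaled Korobov norm is given by $\|z\|_{\rm Kor}^2=\sum_\bh r_a(\bh)^2|\langle z,\varphi_\bh\rangle|^2$, where $r_a(\bh)$ is the product of the factors $|\pi h_j/a|^\alpha$ for $h_j\ne0$ and $\sqrt{2a}$ for $h_j=0$. Let $V_N$ be spanned by the reproducing kernel at the $N$ scaled lattice points of \cite[Section 3.2]{YTWH}, and let $P_N$ be the projection onto $V_N$ that is orthogonal for this norm. The representative $\widetilde Y_m\in[-a,a)^d$ of $Y_m$ modulo $2a$ has density $\widetilde f=\sum_{\bk\in\Z^d}f(\cdot+2a\bk)$. Let $f^\lambda\in V_N$ solve
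\begin{equation}\label{var}
\langle f^\lambda,z\rangle+\lambda\langle f^\lambda,z\rangle_{\rm Kor}=\frac1M\sum_{m=1}^Mz(\widetilde Y_m)\quad\text{for all }z\in V_N.
\end{equation}
The PSKK estimator equals $\max\{f^\lambda,0\}$ on $[-a,a]^d$ and zero elsewhere.

\begin{theorem}\label{pskk}
Let $d,\alpha\in\N$ and $W=L\exp(-\beta\|\cdot\|_p^q)$. Take $a=(\log M/(2\beta))^{1/q}$, $\lambda=\rho_M$ and a prime $N\ge M^{1/\alpha}$. Then the MISE of the PSKK estimator is at most $C\rho_M$ for all $f\in\cF^\alpha_W$.
\end{theorem}
\begin{proof}
The following bounds, with norms taken on $[-a,a]^d$, are proved in \cite[Sections 3.2 and 4]{YTWH} for large $a$ and $\delta\in(0,\alpha/2)$:
\begin{gather*}
\|f-\widetilde f\|^2+\int_{\R^d\setminus[-a,a]^d}f^2\le Ca^de^{-2\beta a^q},\qquad\|\widetilde f\|_{\rm Kor}^2\le C(1+a^{2d}e^{-2\beta a^q}),\\
\|P_N\widetilde f-\widetilde f\|\le C_\delta\,a^{\alpha d}N^{-\alpha/2+\delta}\|\widetilde f\|_{\rm Kor}.
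\end{gather*}
Moreover, $\|\E f^\lambda-\widetilde f\|^2\le\|P_N\widetilde f-\widetilde f\|^2+\lambda\|\widetilde f\|_{\rm Kor}^2$ by \cite[Proposition 3.2]{KN}. If $2\delta/\alpha<1-\vt$, the wrapping error, the truncation error and the squared bias are thus $\mathcal{O}(\rho_M)$.

It remains to bound $z=f^\lambda-\E f^\lambda$. Let $\zeta_\bh=M^{-1}\sum_m\varphi_\bh(\widetilde Y_m)-\E\varphi_\bh(\widetilde Y_1)$, so that $\E|\zeta_\bh|^2\le(2a)^{-d}/M$. Subtracting from \eqref{var} its expectation and then testing with $z$ gives
\[
\sum_\bh(1+\lambda r_a(\bh)^2)|\langle z,\varphi_\bh\rangle|^2=\sum_\bh\langle z,\varphi_\bh\rangle\zeta_\bh.
\]
By the Cauchy--Schwarz inequality, $\|z\|^2\le\sum_\bh|\zeta_\bh|^2/(1+\lambda r_a(\bh)^2)$. For $a\ge\pi$ we have $\lambda r_a(\bh)^2\ge(r(\bh)/t)^{2\alpha}$ with $t=T(a/\pi)^d$. Since $1/(1+1/x)\le\log(1+x)$, inequality \eqref{logsum} yields
\[
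\E\|z\|^2\le\frac{Ct(\log t)^{d-1}}{(2a)^dM}\le\frac{C\kappa T}{M}=C\rho_M.\qedhere
\]
\end{proof}

\subsection{Block shrinkage estimators}
In the rest of this section $d\ge2$, and $W\in L^2(\R^d)$ is admissible. Fix $A,a,K\in\N$, and put $D=[-a,a)^d$ and $\nu_k=2^{k/K}$. Choose a smooth even function $\widehat\psi\ge0$, supported in $\{1\le|\omega|\le4^{1/K}\}$, such that $\sum_{k\in\Z}\widehat\psi(\omega/\nu_k)^2=1$ for $\omega\ne0$. Define filters by
\[
\widehat\psi_k(\omega)=\widehat\psi(\omega/\nu_k)\quad(k\ge1),\qquad\widehat\psi_0=\Bigl(1-\sum_{k\ge1}\widehat\psi_k^2\Bigr)^{1/2}.
\]
For a \emph{band} $\bk\in\N_0^d$ let $\psi_\bk(\bx)=\prod_j\psi_{k_j}(x_j)$ and $r_\bk=\prod_j\nu_{k_j}$. Then
\begin{equation}\label{frame}
\sum_\bk\widehat\psi_\bk^2=1,\qquad r_\bk\le r(\bw)\le4^{d/K}r_\bk\quad\text{on the support of }\widehat\psi_\bk.
\end{equation}
The function $u_\bk=\psi_\bk*f$ has the unbiased estimator $\bar u_\bk=M^{-1}\sum_m\psi_\bk(\cdot-Y_m)$.

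We call $\bk$ \emph{active} if $T/A\le r_\bk\le AT$ and $\min_j\nu_{k_j}\ge\log M$. The \emph{blocks} of an active band are the dyadic rectangles $R\subset D$ with side lengths $2^{K-\lfloor k_j/K\rfloor}$. They tile $D$ when $M$ is large. On each block we use the Stein factor
\[
\bar\lambda_{\bk,R}=\Bigl(1-\frac{\bar\sigma_{\bk,R}^2}{\|1_R\bar u_\bk\|^2}\Bigr)_+,\qquad\bar\sigma^2_{\bk,R}=\frac1{M^2}\sum_{m=1}^M\|1_R\psi_\bk(\cdot-Y_m)\|^2,
\]
with $\bar\lambda_{\bk,R}=0$ if the denominator vanishes. The estimator is
\begin{equation}\label{est}
\bar f_{\alpha,A,a,K}=\sum_\bk\psi_\bk*z_\bk,\qquad z_\bk=\begin{cases}\sum_R\bar\lambda_{\bk,R}1_R\bar u_\bk,&\bk\text{ active},\\ \bar u_\bk,&\bk\text{ not active and }r_\bk\le AT,\\0,&r_\bk>AT.\end{cases}
\end{equation}

Its analysis requires three lemmas, proved in Appendices~\ref{appA}--\ref{appC}. The first compares each block with its best linear shrinkage. Put $\theta_{\bk,R}=\|1_Ru_\bk\|$ and $\sigma^2_{\bk,R}=M^{-1}\int_R\psi_\bk^2*f$.

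\begin{lemma}\label{block}
For an active band $\bk$ and a block $R$, with $\theta=\theta_{\bk,R}$ and $\sigma=\sigma_{\bk,R}$,
\[
\E\|1_R(z_\bk-u_\bk)\|^2\le\min_{0\le\lambda\le1}\{\lambda^2\sigma^2+(1-\lambda)^2\theta^2\}+4(\|f\|_\infty/M)^{1/2}(\sigma+\theta).
\]
\end{lemma}

The second connects the filters with the projections of Section~\ref{sec3}. For $\bk\in\N^d$, let $\widetilde\psi_\bk$ have Fourier transform $\widehat\psi_\bk(\bw)\prod_j(\nu_{k_j}/(i\omega_j))^\alpha$. It is a tensor product of $L^1$-normalized dilates of one Schwartz function, and
\begin{equation}\label{ug}
u_\bk=r_\bk^{-\alpha}\,\widetilde\psi_\bk*f^{(\ba)}.
\end{equation}
The operator $\cA g(\bk,\bx)=\widetilde\psi_\bk*g(\bx)$ is a contraction from $L^2(\R^d)$ to $L^2(\N^d\times\R^d)$, because $|\omega_j|\ge\nu_{k_j}$ on the support of $\widehat\psi_\bk$. Take an integer $H>K$ and let $b=2^{H^2}$. For a $b$-adic interval $I$ of length $b^{-l}$, $l\ge1$, define
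\[
\cG_I=\bigl\{(k,x)\in\N\times I:\ 4^Hb^l\le\nu_k\le4^{-H}b^{l+1},\ \operatorname{dist}(x,\R\setminus I)\ge2^{-H}|I|\bigr\}.
\]
For a box $P=I_1\times\cdots\times I_d$ put $\cG_P=\prod_j\cG_{I_j}\subset\N^d\times\R^d$. These sets are pairwise disjoint.

\begin{lemma}\label{compare}
For fixed $K$ there are numbers $\epsilon_H$, tending to zero as $H\to\infty$, such that
\[
\sum_P\|1_{\cG_P}\cA(g-\Delta_Pg)\|^2\le\epsilon_H^2\|g\|^2\quad\text{for all }g\in L^2(\R^d).
\]
\end{lemma}

The third shows that limits of densities in the class cannot exceed $J_W^*$.

\begin{lemma}\label{closure}
Suppose that $f_M\in\cF_W^\alpha$, that $f_M\to f_*$ locally uniformly, and that $f_M^{(\ba)}\to g_*$ weakly in $L^2$. Then $\int_Df_*^\vt\gamma(W,g_*)^{2-2\vt}\le J_W^*$.
\end{lemma}

\subsection{Error bound for block shrinkage}
The leading part of the MISE is the ideal risk
\[
\Omega_M(f)=\sum_{\bk\text{ active}}\ \sum_R\ \min_{0\le\lambda\le1}\{\lambda^2\sigma_{\bk,R}^2+(1-\lambda)^2\theta_{\bk,R}^2\}.
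\]

\begin{proposition}\label{oracle}
We have $\limsup_{M\to\infty}\rho_M^{-1}\sup_{f\in\cF_W^\alpha}\Omega_M(f)\le4^{d/K}\Ca J_W^*$.
\end{proposition}
\begin{proof}
Choose a subsequence of sample sizes and densities $f_M$ along which the upper limit is attained, and put $g_M=f_M^{(\ba)}$. By \eqref{class} we may assume that $f_M\to f_*$ locally uniformly and $g_M\to g_*$ weakly in $L^2$. Divide $D$ into dyadic cubes $Q$ of side $2^{-s}$, and put
\[
F_Q=\sup_Qf_*+2^{-s},\qquad W_Q=\sup_QW,\qquad\mu_Q=\frac1{|Q|}\int_Qg_*.
\]
For active $\bk$, the probability densities $\psi_\bk^2/\|\psi_\bk\|^2$ concentrate at the origin, uniformly in $\bk$. The $f_M$ are uniformly bounded by \eqref{sob}. Hence, for large $M$,
\begin{equation}\label{localvar}
\sigma_{\bk,R}^2\le F_Q|R|\,\|\psi_\bk\|^2/M\quad\text{for all blocks }R\subset Q.
\end{equation}

Fix $H>\max\{K,s\}$ with $4^H\ge4^dA$. Each box $P$ that meets $D$ lies in one cube $Q$. If $(k,x)\in\cG_I$, then $2^{K-\lfloor k/K\rfloor}\le2^{K+1}/\nu_k\le2^{-H}|I|$. Thus, up to null sets, each set $\{\bk\}\times R$ is either contained in some $\cG_P$ or disjoint from all of them.

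\emph{Blocks outside the sets $\cG_P$.} Here we choose $\lambda=1$. Such a block arises in one of two ways. In the first, some $k_j/K$ lies within $2H$ of a multiple of $H^2$. There are $\mathcal{O}(H^{-1}\log M)$ such values of $k_j$, and each occurs in $\mathcal{O}((\log M)^{d-2})$ active bands. In the second, $R$ lies in the boundary strips excluded from the $\cG_P$, which form a fraction at most $2d\,2^{-H}$ of $D$. There are $\mathcal{O}(\kappa)$ active bands, and each has $\|\psi_\bk\|^2\le CT$. By \eqref{localvar}, all these blocks contribute at most $C\rho_M/H$, with $C$ independent of $H$.

\emph{Blocks inside one set $\cG_P$.} For $\bl\in\N^d$ define
\[
c_\bl^2=\frac1{\pi^d\kappa}\int_{\Sigma_\bl}\prod_{j<d}\frac{d\omega_j}{\omega_j},
\]
where $\Sigma_\bl$ is the set of $(\omega_1,\ldots,\omega_{d-1})$ for which $(\omega_1,\ldots,\omega_{d-1},T/(\omega_1\cdots\omega_{d-1}))$ belongs to $\prod_j[b^{l_j},b^{l_j+1}]$. Each integral is at most $(\log b)^{d-1}$, and the integrals add up to $(\log T-d\log b)^{d-1}/(d-1)!$. Therefore \eqref{weights} holds with $n=\log_bT$, and $\sum_\bl c_\bl^2\le1$ for large $M$.

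Let $P\subset Q$ have level $\bl$, and let $t>0$. On the blocks in $\cG_P$ we choose Pinsker's factors $\lambda_\bk=(1-(r_\bk/t)^\alpha)_+$. By \eqref{ug}, their bias terms add up to at most $t^{-2\alpha}e_P^2$, where $e_P=\|1_{\cG_P}\cA g_M\|$.

To bound their variance terms, let $\bk$ be an active band occurring in $\cG_P$, and let $\bw\in(0,\infty)^d$ lie in the support of $\widehat\psi_\bk$. Then $4^Hb^{l_j}\le\omega_j\le4^{1-H}b^{l_j+1}$ and $T/A\le r(\bw)\le4^dAT$. Since $4^H\ge4^dA$, it follows that $(\omega_1,\ldots,\omega_{d-1})\in\Sigma_\bl$. We use \eqref{frame}, symmetry in the signs of the $\omega_j$, and the change of variables $d\bw=dr\prod_{j<d}d\omega_j/\omega_j$. Summing over these bands gives
\[
\sum_\bk\lambda_\bk^2\|\psi_\bk\|^2\le\kappa c_\bl^2\int_0^\infty\Bigl(1-\Bigl(\frac r{4^{d/K}t}\Bigr)^\alpha\Bigr)_+^2dr=\frac{2\alpha^2\,4^{d/K}\kappa c_\bl^2\,t}{(\alpha+1)(2\alpha+1)}.
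\]
For $x,y\ge0$, elementary calculus shows that
\[
\inf_{t>0}\Bigl\{\frac{2\alpha^2xt}{(\alpha+1)(2\alpha+1)}+yt^{-2\alpha}\Bigr\}=\Ca x^\vt y^{1-\vt}.
\]
By \eqref{localvar} and \eqref{rho}, the blocks in $\cG_P$ therefore contribute at most
\begin{equation}\label{oneP}
4^{d/K}\Ca\rho_MF_Q^\vt(c_P^2|P|)^\vt e_P^{2-2\vt}.
\end{equation}

\emph{Summation over $P$.} We have $\sum_{P\subset Q}c_P^2|P|\le|Q|$ and $1/2<\vt<1$. H\"older's inequality gives
\[
\sum_{P\subset Q}(c_P^2|P|)^\vt e_P^{2-2\vt}\le|Q|^{2\vt-1}\Bigl(\sum_{P\subset Q}c_P|P|^{1/2}e_P\Bigr)^{2-2\vt}.
\]
Since $\cA$ is a contraction, Lemma~\ref{compare} and the Cauchy--Schwarz inequality imply
\[
\sum_{P\subset Q}c_P|P|^{1/2}e_P\le\sum_{P\subset Q}c_P|P|^{1/2}\|\Delta_Pg_M\|+\epsilon_H|Q|^{1/2}\|W\|.
\]
By Theorem~\ref{levelone}, the upper limit of the sum on the right is at most $|Q|\gamma(W_Q,\mu_Q)$. We insert these bounds into \eqref{oneP}, let $M\to\infty$, and then let $H\to\infty$. The result is
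\[
\lim_M\rho_M^{-1}\Omega_M(f_M)\le4^{d/K}\Ca\sum_Q|Q|F_Q^\vt\gamma(W_Q,\mu_Q)^{2-2\vt}.
\]
As $s\to\infty$, Lebesgue's differentiation theorem and bounded convergence show that the last sum tends to $\int_Df_*^\vt\gamma(W,g_*)^{2-2\vt}$. Lemma~\ref{closure} completes the proof.
\end{proof}

Adding the remaining error terms, we reach the upper bound.

\begin{theorem}\label{upper}
Let $d\ge2$, and let $W\in L^2(\R^d)$ be admissible. For every $\epsilon>0$ there are $A,a,K\in\N$ such that
\[
\limsup_{M\to\infty}\rho_M^{-1}\sup_{f\in\cF_W^\alpha}\E\|\bar f_{\alpha,A,a,K}-f\|^2\le\Ca J_W^*+\epsilon.
\]
\end{theorem}
\begin{proof}
In this proof, subscripts show all dependence of constants on $A$, $a$ and $K$. By \eqref{frame}, the map $f\mapsto(u_\bk)_\bk$ is an isometry, and \eqref{est} applies its adjoint to $(z_\bk)_\bk$. Hence $\|\bar f_{\alpha,A,a,K}-f\|^2\le\sum_\bk\|z_\bk-u_\bk\|^2$.

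The bands with $r_\bk>AT$ contribute at most $CA^{-2\alpha}\rho_M$ by \eqref{sob}. Every other inactive band contributes at most $\|\psi_\bk\|^2/M$ in expectation. By \eqref{frame}, (H1) and (H2), these terms add up to at most $(C/A+o(1))\rho_M$.

There are at most $C_AK^d\kappa$ active bands. Outside $D$ their error is $\sum_\bk\int_{\R^d\setminus D}u_\bk^2$. We use \eqref{ug} and split $f^{(\ba)}$ into its parts on $\|\bx\|_\infty>a-1$ and on $\|\bx\|_\infty\le a-1$. For the first part we use that $\cA$ is a contraction. For the second we use Young's inequality and the Schwartz bound $\int_{\|\bm y\|_\infty\ge1}|\widetilde\psi_\bk|\le C_K(\log M)^{-d}$. The error outside $D$ is thus at most
\[
2A^{2\alpha}\rho_M\Bigl(\int_{\|\bx\|_\infty>a-1}W^2+o(1)\Bigr).
\]

Inside $D$ we apply Lemma~\ref{block}. An active band has at most $|D|2^{-Kd}AT$ blocks, so there are at most $C_{A,a}(K2^{-K})^d\kappa T$ blocks in all. Also $\sum_{\bk,R}(\sigma_{\bk,R}^2+\theta_{\bk,R}^2)\le C_A\rho_M$ by (H1) and \eqref{sob}. By the Cauchy--Schwarz inequality, the remainders in Lemma~\ref{block} add up to at most $C_{A,a}(K2^{-K})^{d/2}\rho_M$. Together with Proposition~\ref{oracle}, this bounds the upper limit by
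\[
4^{d/K}\Ca J_W^*+\frac CA+2A^{2\alpha}\int_{\|\bx\|_\infty>a-1}W^2+C_{A,a}(K2^{-K})^{d/2}.
\]
Choose first $A$, then $a$, and then $K$ sufficiently large.
\end{proof}

\section{The lower bound for the MISE}\label{sec5}
In this section $d\ge2$ and $W$ is admissible, but $W$ need not be square integrable. We perturb a fixed density at random on small cubes and bound the Bayes risk.

\subsection{Construction of the prior}
Fix $\eta,\varrho\in(0,1)$ and $f_0\in\cF^\alpha_{(1-\eta)W}$. Let $\mathcal C\subset\{f_0>0\}$ be a finite union of closed dyadic cubes. Divide it into cubes $Q$ of side $\delta\le1$ with centers $\bx_Q$. For each $Q$ put
\[
F_Q=\varrho^{-1/2}f_0(\bx_Q),\qquad w=W(\bx_Q),\qquad\mu=f_0^{(\ba)}(\bx_Q),\qquad t_Q=\Phi^{-1}\Bigl(\frac{w-\mu}{2w}\Bigr),
\]
\[
\Psi(z)=\varrho\Bigl(w\,\E\sgn\bigl(\varrho z+\sqrt{1-\varrho^2}\,Z-t_Q\bigr)-\mu\Bigr).
\]
The function $\Psi$ is smooth, bounded and Lipschitz, and
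\begin{equation}\label{Psi}
\E\Psi(Z)=0,\qquad\gamma_Q:=\E[Z\Psi(Z)]=\varrho^2\gamma(w,\mu)>0.
\end{equation}
For $0\le s\le1$ we have $|\mu+s\Psi|\le s\varrho w+(1-s\varrho)|\mu|\le w-(1-\varrho)\eta w$. By uniform continuity, for all sufficiently small $\delta$ and every closed cube $Q$ of the partition,
\begin{equation}\label{slack}
\varrho F_Q<f_0<F_Q\ \text{ on }Q,\qquad\sup_{\bx\in Q,\ z\in\R,\ 0\le s\le1}\bigl(|f_0^{(\ba)}(\bx)+s\Psi(z)|-W(\bx)\bigr)<0.
\end{equation}

Fix such a $\delta$ and one cube $Q$. Let $\Lambda=(2\pi/\delta)\Z^d$, and let $e_\bw=|Q|^{-1/2}1_Qe^{i\langle\bw,\cdot\rangle}$ for $\bw\in\Lambda$. Pinsker's signal-to-noise profile is
\[
y(s)=(s_*/s)^\alpha-1\quad(0<s\le s_*),\qquad s_*=\Bigl(\frac{(\alpha+1)(2\alpha+1)\gamma_Q^2}{\alpha F_Q}\Bigr)^{1-\vt}.
\]
It satisfies
\begin{equation}\label{profile}
F_Q\int_0^{s_*}s^{2\alpha}y(s)\,ds=\gamma_Q^2,\qquad\frac{\alpha}{\alpha+1}F_Qs_*=\Ca F_Q^\vt\gamma_Q^{2-2\vt}.
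\end{equation}
Fix an integer $n\ge2$ and put $s_k=ks_*/n$. For $1\le k<n$, let $p_k$ be proportional to $s_k^{2\alpha}y(s_k)$ with $\sum_kp_k=1$, and let
\[
B_k=\{\bw\in\Lambda:\ s_kT<r(\bw)\le s_{k+1}T,\ \min_j|\omega_j|\ge\log M\}.
\]
Let $\fp$ be the probability measure on $\Lambda$ with mass $p_k/|B_k|$ at each point of $B_k$. By (H1) and (H2),
\begin{equation}\label{marginal}
|B_k|\sim|Q|\kappa Ts_*/n,\qquad\fp\{\bw:\omega_j=t\}\le\frac{C}{|t|\log M},
\end{equation}
and the latter probability is zero for $|t|<\log M$.

Let $\xi_\bw$ be standard complex Gaussian variables, independent except that $\xi_{-\bw}=\overline{\xi_\bw}$. Define
\[
X(\bx)=\sum_\bw\fp(\bw)^{1/2}\xi_\bw e^{i\langle\bw,\bx\rangle},\qquad G=\Psi(X).
\]
Each $X(\bx)$ is real and standard normal. Let $\mathsf I_j$ denote integration in $x_j$ starting from the lower face of $Q$. Choose $\chi=\chi_M$, smooth and compactly supported in the interior of $Q$, such that $0\le\chi\le1$, $\int_Q(1-\chi)^2\to0$, and $|\chi^{(\bt)}|\le(\log M)^{1/8}$ for $\bt\in\{0{:}\alpha+1\}^d$. The perturbation on $Q$ is
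\[
v_Q=1_{\mathcal E}\,\partial_1\bigl(\chi\,\mathsf I_1^{\alpha+1}\mathsf I_2^\alpha\cdots\mathsf I_d^\alpha G\bigr),\qquad\mathcal E=\Bigl\{\max_j\sup_Q|\mathsf I_jG|\le(\log M)^{-1/4}\Bigr\}.
\]
It is smooth, is supported in $Q$, and has integral zero. The $\mathsf I_j$ commute and do not increase the supremum norm, since $\delta\le1$. Leibniz's rule therefore shows that on $\mathcal E$,
\begin{equation}\label{leib}
|v_Q^{(\ba)}-\chi G|\le C(\log M)^{-1/8},\qquad|v_Q^{(\bt)}|\le C(\log M)^{-1/8}\quad(\bt\in\{0{:}\alpha\}^d,\ \bt\ne\ba).
\end{equation}
We use independent Gaussian variables on different cubes and put $f=f_0+\sum_Qv_Q$. By \eqref{slack} and \eqref{leib}, for large $M$ every realization satisfies
\begin{equation}\label{inclass}
f\in\cF^\alpha_W,\qquad\varrho F_Q\le f\le F_Q\ \text{ on each }Q.
\end{equation}
In the rest of this section, expectations include the prior.

\subsection{The Bayes risk}
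The next lemma, proved in Appendix~\ref{appD}, says that at the relevant frequencies $v_Q^{(\ba)}$ behaves like the Gaussian field $\gamma_QX$. Put $\theta_\bw=\langle v_Q,e_\bw\rangle$ and
\[
\theta^\circ_\bw=\frac{\gamma_Q(|Q|\fp(\bw))^{1/2}\xi_\bw}{\prod_j(i\omega_j)^\alpha},\qquad\varepsilon_\bw=r(\bw)^{2\alpha}\,\E|\theta_\bw-\theta_\bw^\circ|^2,
\]
where $\theta_\bw^\circ=0$ if $\fp(\bw)=0$.

\begin{lemma}\label{leak}
We have $\sum_{\bw\in\Lambda}\varepsilon_\bw=\mathcal{O}(1)$ and $\sum_{r(\bw)\le T\sqrt{\log M}}\varepsilon_\bw=o(1)$.
\end{lemma}

Fix $k$ and write $B=B_k$. The vector $\xi_B=(\xi_\bw)_{\bw\in B}$ is standard Gaussian in the real Euclidean space of conjugate-symmetric vectors, which has dimension $|B|$. Let $U$ collect all other Gaussian variables of the prior, on all cubes. We write $\MI$ for mutual information.

\begin{lemma}\label{info}
With $y_k=n\gamma_Q^2p_k/(F_Qs_*s_k^{2\alpha})$, we have
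\[
\MI(\xi_B;Y_1,\ldots,Y_M\mid U)\le\frac{|B|}{2\varrho}\bigl(\log(1+y_k)+o(1)\bigr).
\]
\end{lemma}
\begin{proof}
Write $F=F_Q$ and $h_m=\E[f\mid U,Y_1,\ldots,Y_m]$. By the chain rule, the information equals $\sum_{m=0}^{M-1}\E\int f\log(f/h_m)$. The densities $f$ and $h_m$ agree outside $Q$ and take values in $[\varrho F,F]$ on $Q$. Since $x\log(x/y)-x+y\le(x-y)^2/(2\min\{x,y\})$, we get
\[
\E\int f\log\frac f{h_m}\le\frac1{2\varrho F}\sum_{\bw\in\Lambda}\E|\langle f-h_m,e_\bw\rangle|^2.
\]
We have two estimates of $\langle f,e_\bw\rangle$. The first is $\langle f_0,e_\bw\rangle+1_{\bw\notin B}\theta^\circ_\bw$, which is a function of $U$. Denote its mean squared error by $\sigma_\bw^2$. The second is the empirical coefficient of $Y_1,\ldots,Y_m$. Given the Gaussian variables, it is unbiased with variance at most $F/m$. The two errors are uncorrelated, so a suitable convex combination has mean squared error at most $F\sigma_\bw^2/(F+m\sigma_\bw^2)$. The conditional mean $\langle h_m,e_\bw\rangle$ does at least as well. Summing over $m$, we obtain
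\begin{equation}\label{MIsum}
\MI(\xi_B;Y_1,\ldots,Y_M\mid U)\le\frac1{2\varrho}\sum_{\bw\in\Lambda}\Bigl[\frac{\sigma_\bw^2}F+\log\Bigl(1+\frac{M\sigma_\bw^2}F\Bigr)\Bigr].
\end{equation}
The first terms in the brackets add up to $\mathcal{O}(1)$.

For $\bw\notin B$ we have $M\sigma_\bw^2=\kappa T\varepsilon_\bw(T/r(\bw))^{2\alpha}$. By Lemma~\ref{leak}, the logarithms with $r(\bw)>T\sqrt{\log M}$ add up to $o(\kappa T)$. For the others we use $\log(1+xy)\le x/\epsilon+\log(1+\epsilon y)$ with $y=(T/r(\bw))^{2\alpha}$ and fixed $\epsilon\in(0,1)$. By Lemma~\ref{leak} and \eqref{logsum}, they add up to at most $o(\kappa T)+C\epsilon^{1/(2\alpha)}\kappa T$. As $\epsilon$ is arbitrary, the frequencies outside $B$ contribute $o(|B|)$ to \eqref{MIsum}.

For $\bw\in B$ we have $\sigma_\bw^2=\E|\theta_\bw|^2$. Lemma~\ref{leak} gives $\sum_{\bw\in B}\sigma_\bw^2\le(s_kT)^{-2\alpha}(\gamma_Q^2|Q|p_k+o(1))$. By \eqref{marginal}, the average of $M\sigma_\bw^2/F$ over $B$ is at most $y_k+o(1)$. Jensen's inequality completes the proof.
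\end{proof}

\begin{theorem}\label{lower}
Let $d\ge2$, and let $W$ be admissible. Then
\[
\liminf_{M\to\infty}\rho_M^{-1}\mathcal{R}_M(\cF^\alpha_W)\ge\Ca J_W^*,
\]
where the right-hand side may be infinite.
\end{theorem}
\begin{proof}
By the Gaussian rate distortion bound \cite[Chapter 10]{CT}, any estimator $\bar\xi$ of $\xi_B$ satisfies $\E|\bar\xi-\xi_B|^2\ge|B|\exp(-2\MI(\xi_B;\bar\xi)/|B|)$. Since $U$ is independent of $\xi_B$, the information $\MI(\xi_B;\bar\xi)$ is at most the one in Lemma~\ref{info}. Thus, uniformly over estimators,
\begin{equation}\label{RD}
\E|\bar\xi-\xi_B|^2\ge|B|\bigl((1+y_k)^{-1/\varrho}-o(1)\bigr).
\end{equation}
Let $\bar f$ be an estimator with values in $L^2(\R^d)$, and put $\bar\theta_\bw=\langle\bar f-f_0,e_\bw\rangle$. On $B_k$, the coefficient $\theta^\circ_\bw$ is $\xi_\bw$ times a known factor with squared modulus at least $\rho_M\gamma_Q^2|Q|p_k/(|B_k|s_{k+1}^{2\alpha})$. Dividing $\bar\theta_\bw$ by this factor gives an estimator to which \eqref{RD} applies. Moreover, $\sum_{\bw\in B_k}\E|\theta_\bw-\theta_\bw^\circ|^2=o(\rho_M)$ by Lemma~\ref{leak}. The triangle inequality and the definition of $y_k$ now give
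\begin{equation}\label{shell}
\rho_M^{-1}\sum_{\bw\in B_k}\E|\bar\theta_\bw-\theta_\bw|^2\ge|Q|F_Q\frac{s_*}n\Bigl(\frac k{k+1}\Bigr)^{2\alpha}\frac{y_k}{(1+y_k)^{1/\varrho}}-o(1).
\end{equation}
By \eqref{inclass} and Bessel's inequality, $\liminf\rho_M^{-1}\mathcal{R}_M(\cF_W^\alpha)$ is at least the sum over $k$ and $Q$ of the main terms in \eqref{shell}.

Let $n\to\infty$. The ratio $y_k/y(s_k)$ does not depend on $k$, and it tends to one by \eqref{profile}. By bounded convergence, the sum over $k$ tends to
\[
|Q|F_Q\int_0^{s_*}\frac{y(s)\,ds}{(1+y(s))^{1/\varrho}}=\iota(\varrho)\,\Ca|Q|F_Q^\vt\gamma_Q^{2-2\vt},
\]
where $\iota(\varrho)=\frac{\alpha+1}\alpha\int_0^1(1-s^\alpha)s^{\alpha/\varrho-\alpha}ds$ tends to one as $\varrho\to1$. Next let $\delta\to0$, then $\varrho\to1$, and then let $\mathcal C$ exhaust $\{f_0>0\}$. By \eqref{Psi}, the lower limit is at least $\Ca J_W(f_0)$.

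Finally, take any $f_1\in\cF_W^\alpha$ and a strictly feasible density $f_\circ$, which exists by admissibility. For $0<t<1$ the density $f_0=(1-t)f_1+tf_\circ$ is strictly feasible. By Fatou's lemma, $\liminf_{t\to0}J_W(f_0)\ge J_W(f_1)$. This proves the theorem.
\end{proof}

\section{Implementing the method without prior knowledge}\label{sec6}
The parameters in Theorem~\ref{upper} depend on $\alpha$, $W$ and $\epsilon$. We remove this dependence by the linear aggregation of Rigollet and Tsybakov \cite{RT}.

\begin{algorithm}[Aggregated block shrinkage]\label{alg}
The input is the sample $Y_1,\ldots,Y_M$.
\begin{enumerate}
\item Set aside $M_2=\lceil M/\log M\rceil$ observations $Y_1',\ldots,Y'_{M_2}$.
\item From the other $M-M_2$ observations, compute the estimators \eqref{est} for all $(\alpha,A,a,K)\in\{1{:}\lfloor\log M\rfloor\}^4$.
\item Find an $L^2$-orthonormal basis $(h_j)$ of their linear span.
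\item Return $\bar f^*=\sum_j\bigl(M_2^{-1}\sum_mh_j(Y_m')\bigr)h_j$.
\end{enumerate}
\end{algorithm}

Theorems~\ref{upper} and~\ref{lower} now combine into our main result.

\begin{theorem}\label{main}
Let $d\ge2$ and $\alpha\in\N$, and let $W\in L^2(\R^d)$ be admissible. Then
\[
\lim_{M\to\infty}\rho_M^{-1}\mathcal{R}_M(\cF^\alpha_W)=\lim_{M\to\infty}\rho_M^{-1}\sup_{f\in\cF^\alpha_W}\E\|\bar f^*-f\|^2=\Ca J_W^*\in(0,\infty).
\]
\end{theorem}
\begin{proof}
Condition on the observations used in step 2. Then $\bar f^*$ is unbiased for the projection of $f$ onto the span of the $h_j$. Each of its at most $(\log M)^4$ coefficients has variance at most $\|f\|_\infty/M_2$. Hence, as in \cite[Theorem 2.1]{RT}, for fixed $A,a,K$ and large $M$,
\[
\E\|\bar f^*-f\|^2\le\E\|\bar f_{\alpha,A,a,K}-f\|^2+\|f\|_\infty(\log M)^5/M.
\]
The last term is $o(\rho_M)$ uniformly in $f$ by \eqref{sob}, and $\rho_{M-M_2}/\rho_M\to1$. Theorem~\ref{upper} bounds both upper limits by $\Ca J_W^*+\epsilon$ for every $\epsilon>0$. Theorem~\ref{lower} and \eqref{Jbound} give the rest.
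\end{proof}

\begin{remark}
The estimator can be turned into a probability density. Project $\bar f^*$ onto the closed convex set $\{h\in L^2:h\ge0,\ \int h\le1\}$, and spread the missing mass uniformly over a cube of volume $M$. The $L^2$-error grows by at most $M^{-1/2}$, so Theorem~\ref{main} remains true. See \cite{GHU} for corrections of this kind.
\end{remark}

For large envelopes the constant has a closed form in the limit.

\begin{corollary}\label{large}
Let $W_0\in L^2(\R^d)$ be positive and continuous, for example $W_0=\exp(-\beta\|\cdot\|_p^q)$. As $L\to\infty$,
\[
J^*_{LW_0}\sim\Bigl(\frac2\pi L^2\|W_0\|^2\Bigr)^{1/(2\alpha+1)}.
\]
\end{corollary}
\begin{proof}
The upper bound is \eqref{Jbound}. A smooth compactly supported density $f$ lies in $\cF^\alpha_{LW_0}$ for large $L$, and $L^{2\vt-2}J_{LW_0}(f)\to\int f^\vt(\frac2\pi W_0^2)^{1-\vt}$. Let $f$ tend to $W_0^2/\|W_0\|^2$ almost everywhere and apply Fatou's lemma.
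\end{proof}

\begin{remark}
Condition \eqref{class} implies $\|f^{(\ba)}\|\le\|W\|$. Pinsker's formula, applied to this quadratic constraint, would put $\|W\|^{2-2\vt}$ in place of $J_W^*$. By \eqref{Jbound}, the true constant is at most $(2/\pi)^{1/(2\alpha+1)}$ times that value.
\end{remark}

Square integrability is the exact threshold among polynomial envelopes.

\begin{corollary}\label{poly}
Let $d\ge2$, and let $W(\bx)=L(1+\|\bx\|_2^2)^{-s/2}$ be admissible, where $s\ge0$. If $s>d/2$, then $\mathcal{R}_M(\cF_W^\alpha)/\rho_M$ has a finite positive limit. If $s\le d/2$, it tends to infinity.
\end{corollary}
\begin{proof}
The first case is Theorem~\ref{main}. Let $s\le d/2$. Take a smooth compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ near the origin, and put $h_a=\chi(\cdot/a)W^2$. Then $|h_a^{(\bt)}|\le CW$ uniformly in $a\ge1$, while $I_a=\int h_a\to\infty$. Take $f_\circ\in\cF^\alpha_W$. For large $a$, the density $f=(f_\circ+h_a/I_a)/2$ belongs to $\cF^\alpha_{3W/4}$, so $\gamma(W,f^{(\ba)})\ge cW$ with $c>0$. Since $W^2\ge h_a$, we get $J_W(f)\ge c'I_a^{1-\vt}\to\infty$. Now apply Theorem~\ref{lower}.
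\end{proof}

\section{Conclusion}\label{sec7}
For $d\ge2$ we have found the asymptotic minimax MISE, including its constant, over the classes of \cite{YTWH} and over all classes with an admissible square integrable envelope. One adaptive estimator attains it. Under exponential decay, the PSKK estimator with $\lambda=\rho_M$ attains the optimal order.

Two questions remain. First, for $d=1$ Theorem~\ref{pskk} gives the classical order $M^{-2\alpha/(2\alpha+1)}$, but we do not determine the constant. Only boundedly many scales matter in that case, so the central limit theorem is unavailable. Second, Theorem~\ref{main} is asymptotic, and several errors in its proof decay only logarithmically. We make no claim about the performance of Algorithm~\ref{alg} at practical sample sizes.

\appendix
\section{Proof of Lemma~\ref{block}}\label{appA}
\begin{proof}
We work in $L^2(R)$ and drop the indices $\bk$ and $R$. Put $X_m=\psi_\bk(\cdot-Y_m)$, $\zeta_m=X_m-u$, $\zeta=\bar u-u$ and $\epsilon=(\|f\|_\infty/M)^{1/2}$. Since $|\widehat\psi_\bk|\le1$, every $h\in L^2(R)$ satisfies
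\begin{equation}\label{cov}
\E\langle\zeta_1,h\rangle^2\le\int(\psi_\bk*h)^2f\le\|f\|_\infty\|h\|^2.
\end{equation}
The factor $\bar\lambda$ minimizes $(1-\lambda)^2\|\bar u\|^2+2\lambda\bar\sigma^2$ over $[0,1]$. The loss $\|\lambda\bar u-u\|^2$ equals this criterion plus $2\lambda\Xi$ plus a term free of $\lambda$, where $\Xi=\langle\zeta,\bar u\rangle-\bar\sigma^2$. Hence, for every fixed $\lambda\in[0,1]$,
\[
\E\|\bar\lambda\bar u-u\|^2\le\E\|\lambda\bar u-u\|^2+2\E|\Xi|\le\lambda^2\sigma^2+(1-\lambda)^2\theta^2+2\E|\Xi|.
\]
Expanding $\Xi$ gives
\[
\Xi=\frac1{M^2}\sum_{m\ne m'}\langle\zeta_m,\zeta_{m'}\rangle+\Bigl(1-\frac2M\Bigr)\langle\zeta,u\rangle-\frac{\theta^2}M.
\]
By \eqref{cov}, the first two terms have second moments at most $2\epsilon^2\sigma^2$ and $\epsilon^2\theta^2$. The last is at most $\epsilon\theta$ in modulus, because $\theta\le\|f\|\le\|f\|_\infty^{1/2}$. Thus $\E|\Xi|\le2\epsilon(\sigma+\theta)$.
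\end{proof}

\section{Proof of Lemma~\ref{compare}}\label{appB}
\begin{proof}
The operators $\sum_P1_{\cG_P}\cA$ and $\sum_P1_{\cG_P}\cA\Delta_P$ are the $d$-th tensor powers of their one-dimensional versions. These are contractions, since the $\cG_I$ are disjoint and the $\Delta_I$ are mutually orthogonal. By telescoping, it suffices to treat $d=1$.

Let $\Pi_l$ be the Fourier projection onto $\{2^Hb^l\le|\omega|\le2^{-H}b^{l+1}\}$. We claim that
\begin{equation}\label{almost}
\|\Pi_l\Delta_{l'}\|\le C2^{-H/2}b^{-(|l-l'|-1)/2},\qquad l'\in\Z,\ l'\ne l.
\end{equation}
If $l'>l$, Poincar\'e's inequality gives $\|\Delta_{l'}\Pi_lh\|\le b^{-l'}\|(\Pi_lh)'\|\le2^{-H}b^{l+1-l'}\|h\|$, and we take adjoints. If $l'<l$, then $h=\Delta_{l'}g$ is a step function with step $b^{-l'-1}$. Therefore $\|h(\cdot+y)-h\|^2\le4|y|b^{l'+1}\|h\|^2$ for all $y$. For $|\omega|\ge2^Hb^l$, the average of $|e^{i\omega y}-1|^2$ over $|y|\le2^{1-H}b^{-l}$ is at least one. Plancherel's theorem then gives $\|\Pi_lh\|^2\le C2^{-H}b^{l'+1-l}\|h\|^2$. This proves \eqref{almost}.

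For $|I|=b^{-l}$ we have $1_{\cG_I}\cA=1_{\cG_I}\cA\Pi_l$. Since $g=\sum_{l'\in\Z}\Delta_{l'}g$, inequality \eqref{almost} and Young's inequality for sequences yield
\[
\sum_l\sum_{|I|=b^{-l}}\|1_{\cG_I}\cA(g-\Delta_lg)\|^2\le\sum_l\|\Pi_l(g-\Delta_lg)\|^2\le C2^{-H}\|g\|^2.
\]
It remains to replace $\Delta_lg$ by $\Delta_Ig$. Their difference vanishes on $I$, so for $(k,x)\in\cG_I$,
\[
|\cA(\Delta_lg-\Delta_Ig)(k,x)|\le\bigl(|\widetilde\psi_k|1_{\{|y|\ge2^{-H}b^{-l}\}}\bigr)*|\Delta_lg|(x).
\]
Since $\nu_k\ge4^Hb^l$, the kernel on the right has $L^1$-norm at most $C_K2^{-H}$. At most $KH^2$ values of $k$ occur for each $l$. The total squared error of this replacement is therefore at most $C_KH^24^{-H}\|g\|^2$.
\end{proof}

\section{Proof of Lemma~\ref{closure}}\label{appC}
\begin{proof}
Take $f_\circ\in\cF^\alpha_{(1-\eta)W}$ and $t\in(0,1)$, and put $\epsilon=t\eta/3$. Choose a smooth compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ near the closure of $D$. By dilating $\chi$ we can make its derivatives so small that $|(\chi f)^{(\bt)}-\chi f^{(\bt)}|\le\epsilon W$ for all $f\in\cF_W^\alpha$ and $\bt\in\{0{:}\alpha\}^d$. Let $\varphi_\delta$ be a smooth probability density supported in the ball of radius $\delta\le1$. Then
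\[
h_M=(\chi f_M)*\varphi_\delta+(1-\chi)f_M
\]
is a probability density. The derivatives of its second term are bounded by $(1-\chi+\epsilon)W$. Those of its first term vanish outside a fixed compact set. On that set they are bounded by $((\chi+\epsilon)W)*\varphi_\delta\le(\chi+2\epsilon)W$ for small $\delta$, independently of $M$. Since $(1-t)(1+t\eta)+t(1-\eta)\le1$, the density $(1-t)h_M+tf_\circ$ belongs to $\cF_W^\alpha$.

On $D$, this density and its derivative of order $\ba$ converge pointwise to $(1-t)f_**\varphi_\delta+tf_\circ$ and $(1-t)g_**\varphi_\delta+tf_\circ^{(\ba)}$. Also $g_**\varphi_\delta\to g_*$ almost everywhere when $\varphi_\delta$ is a standard mollifier. The claim follows from the continuity of $\gamma$ and Fatou's lemma, applied as $M\to\infty$, $\delta\to0$ and $t\to0$, in this order.
\end{proof}

\section{Proof of Lemma~\ref{leak}}\label{appD}
\begin{proof}
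We first show that $\mathbb P(\mathcal E)\to1$. For fixed $\bx$ and $j$, the variable $\mathsf I_jG(\bx)$ has mean zero by \eqref{Psi}. Let two coefficient vectors $\xi$ and $\xi'$ generate the fields $X$ and $X'$. On any segment across $Q$ in direction $j$, Parseval's identity and the Cauchy--Schwarz inequality give
\[
\int|X-X'|^2dx_j\le\delta\max_t\fp\{\omega_j=t\}\,|\xi-\xi'|^2\le C(\log M)^{-2}|\xi-\xi'|^2,
\]
where we used \eqref{marginal}. Hence $\mathsf I_jG(\bx)$ is a Lipschitz function of $\xi$ with constant $C/\log M$. Gaussian concentration \cite[Theorem 5.6]{BLM} yields
\[
\mathbb P\bigl(|\mathsf I_jG(\bx)|>\tfrac12(\log M)^{-1/4}\bigr)\le2\exp\bigl(-c(\log M)^{3/2}\bigr).
\]
Moreover $\E\sup|\nabla X|\le CT(\kappa T)^{1/2}\le M$. With probability at least $1-1/M$, all the $\mathsf I_jG$ are therefore Lipschitz in $\bx$ with constant $CM^2$. A union bound over a grid of mesh $M^{-3}$ proves $\mathbb P(\mathcal E)\to1$.

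Since $G$ is bounded, \eqref{leib} now implies $\E\|v_Q^{(\ba)}-G\|^2_{L^2(Q)}\to0$ and $\E\|v_Q^{(\bt)}\|^2\to0$ for $\bt\ne\ba$. If $\bw$ has a zero coordinate, then $\varepsilon_\bw=\E|\langle v_Q^{(\bt)},e_\bw\rangle|^2$, where $\tau_j=\alpha1_{\omega_j\ne0}$. These terms add up to $o(1)$. For all other $\bw$ we have $\varepsilon_\bw=\E|\langle v_Q^{(\ba)}-\gamma_QX,e_\bw\rangle|^2$. The first assertion follows from Bessel's inequality. In the second we may replace $v_Q^{(\ba)}$ by $G$.

By \eqref{Psi}, the expansion of $\Psi(z)-\gamma_Qz$ in orthonormal Hermite polynomials has square summable coefficients $a_m$, with $a_0=a_1=0$. The covariance formula for Hermite polynomials gives
\[
\E|\langle G-\gamma_QX,e_\bw\rangle|^2=|Q|\sum_{m\ge2}a_m^2\,\fp^{*m}(\bw),
\]
where $\fp^{*m}$ is the $m$-fold convolution. By dominated convergence, it suffices to show that $\fp^{*m}\{r\le T\sqrt{\log M}\}\to0$ for each fixed $m\ge2$.

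Let $\bw^1,\ldots,\bw^m$ be independent with law $\fp$. By \eqref{marginal}, outside an event of probability $\mathcal{O}(\log\log M/\log M)$, any two of $|\omega_j^1|,\ldots,|\omega_j^m|$ differ by a factor of at least $\log M$, for every $j$. In that case $|\omega_j^1+\cdots+\omega_j^m|\ge\frac12\max\{|\omega_j^1|,|\omega_j^2|\}$ for large $M$. Consequently
\[
r(\bw^1+\cdots+\bw^m)\ge2^{-d}(\log M)\min\{r(\bw^1),r(\bw^2)\}\ge2^{-d}s_1T\log M>T\sqrt{\log M},
\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLV} D. Bilyk, M. T. Lacey, and A. Vagharshakyan, \emph{On the small ball inequality in all dimensions}, J. Funct. Anal., 254 (2008), pp. 2470--2502.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{Cai} T. T. Cai, \emph{Adaptive wavelet estimation: a block thresholding and oracle inequality approach}, Ann. Statist., 27 (1999), pp. 898--924.
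\bibitem{CGP} G. Cleanthous, A. G. Georgiadis, and E. Porcu, \emph{Minimax density estimation on Sobolev spaces with dominating mixed smoothness}, arXiv:1906.06835, 2019.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.
\bibitem{DTU} D. D\~ung, V. Temlyakov, and T. Ullrich, \emph{Hyperbolic Cross Approximation}, Birkh\"auser, 2018.
\bibitem{EP} S. Yu. Efroimovich and M. S. Pinsker, \emph{Estimation of square-integrable probability density of a random variable}, Probl. Inf. Transm., 18 (1982), pp. 175--189.
\bibitem{GHU} I. K. Glad, N. L. Hjort, and N. G. Ushakov, \emph{Correction of density estimators that are not densities}, Scand. J. Statist., 30 (2003), pp. 415--427.
\bibitem{HO} D. Haussler and M. Opper, \emph{Mutual information, metric entropy and cumulative relative entropy risk}, Ann. Statist., 25 (1997), pp. 2451--2492.
\bibitem{IS} Yu. I. Ingster and I. A. Suslina, \emph{On estimation and detection of a function from tensor product spaces}, Zap. Nauchn. Sem. POMI, 351 (2007), pp. 180--218.
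\bibitem{KN} Y. Kazashi and F. Nobile, \emph{Density estimation in RKHS with application to Korobov spaces in high dimensions}, SIAM J. Numer. Anal., 61 (2023), pp. 1080--1102.
\bibitem{KKMO} S. Khot, G. Kindler, E. Mossel, and R. O'Donnell, \emph{Optimal inapproximability results for MAX-CUT and other 2-variable CSPs?}, SIAM J. Comput., 37 (2007), pp. 319--357.
\bibitem{KoNu} A. Korostelev and M. Nussbaum, \emph{The asymptotic minimax constant for sup-norm loss in nonparametric density estimation}, Bernoulli, 5 (1999), pp. 1099--1118.
\bibitem{Lin} Y. Lin, \emph{Tensor product space ANOVA models}, Ann. Statist., 28 (2000), pp. 734--755.
\bibitem{McL} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab., 2 (1974), pp. 620--628.
\bibitem{NS} D. Nuyens and Y. Suzuki, \emph{Scaled lattice rules for integration on $\R^d$ achieving higher-order convergence with error analysis in terms of orthogonal projections onto periodic spaces}, Math. Comp., 92 (2023), pp. 307--347.
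\bibitem{Pin} M. S. Pinsker, \emph{Optimal filtering of square-integrable signals in Gaussian noise}, Probl. Inf. Transm., 16 (1980), pp. 120--133.
\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative martingale inequalities}, Comm. Math. Phys., 189 (1997), pp. 667--698.
\bibitem{Rig} P. Rigollet, \emph{Adaptive density estimation using the blockwise Stein method}, Bernoulli, 12 (2006), pp. 351--370.
\bibitem{RT} P. Rigollet and A. B. Tsybakov, \emph{Linear and convex aggregation of density estimators}, Math. Methods Statist., 16 (2007), pp. 260--280.
\bibitem{YTWH} Z. Ye, H. Tan, X. Wang, and Z. He, \emph{Density estimation via periodic scaled Korobov kernel method with exponential decay condition}, arXiv:2506.15419, 2025.
\end{thebibliography}
\end{document}
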